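\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\up}{{\uparrow}}

\title{An Exact Recurrence for $k$-sets in Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family $\cA$ of sets is Frankl-Complete (FC) if in every union-closed family containing $\cA$, some element of $\bigcup\cA$ lies in at least half of the sets. Let $FC(k,n)$ be the least $m$ such that every family of $m$ distinct $k$-subsets of an $n$-set is FC. Pulaj proved that $FC(3,n)=\lfloor n/2\rfloor+1$, and Morris conjectured that $FC(k,n)=\Theta(n^{k-2})$ for each $k$. We give an exact formula for $FC(k,n+12)-FC(k,n)$ for all $k\ge3$ and $n\ge Ck$, where $C$ is an absolute constant. In this range $FC(k,n)$ is therefore an explicit polynomial in $n$ plus a term that depends only on $k$ and $n \bmod 12$. For $k\le9$ this term depends only on $k$ and $n\bmod 4$. In particular $FC(4,n)=n(n-3)/4+O(1)$.
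\end{abstract}

\section{Introduction}

A finite family of finite sets is union-closed (UC) if it contains the union of any two of its members. Frankl's conjecture asserts that every UC family with a nonempty member has an element lying in at least half of its sets. Write $[n]:=\{1,\dots,n\}$, and let $U(\cA)$ be the union of the sets in $\cA$. In the terminology of Vaughan, a family $\cA$ of nonempty sets is \emph{Frankl-Complete} (FC) if every UC family containing $\cA$ has such an element in $U(\cA)$. Otherwise $\cA$ is \emph{Non--FC}. Poonen~\cite{Poonen} characterized FC-families by a system of linear inequalities.

Morris~\cite{Morris} defined $FC(k,n)$ as the least $m$ such that all families of $m$ distinct $k$-sets in $[n]$ are FC. Gao and Yu~\cite{Gao} showed that the family of all $k$-sets in $[n]$ is FC when $n\ge2k-2$. Building on work of Vaughan~\cite{Vaughan} and Morris, Pulaj~\cite{Pulaj3} proved that
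\[
FC(3,n)=\lfloor n/2\rfloor+1\qquad\text{for all } n\ge4 .
\]

Much less is known for $k\ge4$. Morris gave a lower bound of order $n^{k-2}$ and conjectured that this order is correct.\footnote{We recall that a proof of this order of magnitude, by means of sunflowers, has been announced by M.~Liu, but we have not been able to confirm the reference. We claim no priority for the leading term; our concern is the exact behaviour.} The values $FC(4,n)=5,7,10,12$ for $n=5,6,7,8$ are due to Morris~\cite{Morris}, to Mari\'c, Vu\v ckovi\'c and \v Zivkovi\'c~\cite{MVZ}, and to Pulaj and Wood~\cite{PW}. The last authors also gave upper bounds of order $n^k$ for $k=4,5,6$, and conjectured that lexicographic initial segments are extremal.

In this work we extend Pulaj's theorem, read as the recurrence $FC(3,n+4)=FC(3,n)+2$, to every $k$. Put
\[
\delta_k(n):=2\binom n{k-3}+\binom n{k-4},\qquad
\Delta_k(n):=\delta_k(n)+\delta_k(n+4)+\delta_k(n+8)+\binom n{k-10},
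\]
where binomial coefficients with negative lower index are zero. Our main result, Theorem~\ref{main}, gives an absolute constant $C$ such that
\[
FC(k,n+12)=FC(k,n)+\Delta_k(n)\qquad\text{for all } k\ge3 \text{ and } n\ge Ck .
\]
For $k\le9$ it also gives $FC(k,n+4)=FC(k,n)+\delta_k(n)$. The last term of $\Delta_k$ shows that this simpler recurrence fails for every $k\ge10$. For each $k$, the theorem determines $FC(k,n)$ up to a bounded, eventually periodic term. We do not determine that term, and we do not obtain a value for $C$.

In Section~\ref{iso} we put Poonen's Theorem in the form that we need. Section~\ref{small} treats small configurations and the lower bound. Section~\ref{ksets} proves the upper bound, using the junta method of Dinur and Friedgut~\cite{DF}. The weight vectors that we use are checked by hand in the appendix.

\section{An Isoperimetric Approach to Poonen's Theorem}\label{iso}

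We write $123$ for $\{1,2,3\}$, and $S+j$, $S-j$ for $S\cup\{j\}$, $S\setminus\{j\}$. The \emph{link} of $S$ in $\cA$ is $\cA(S):=\{A\setminus S: S\subseteq A\in\cA\}$. Let $\up\cL$ be the family of all subsets of the ground set that contain a member of $\cL$. A family \emph{avoids} $\cL$ if it is disjoint from $\up\cL$. Weight vectors $c$ are nonnegative, $c(S):=\sum_{i\in S}c_i$, and inequalities between vectors hold in each coordinate.

Call $\cB\subseteq2^{[n]}$ \emph{admissible} for $\cA$ if it is UC and $S\cup A\in\cB$ for all $S\in\cB$ and $A\in\cA$.

\begin{thrm}[Poonen 1992]\label{poonen}
A family $\cA$ with $U(\cA)=[n]$ is FC if and only if there is a weight vector $c\ne0$ such that $w(\cB):=\sum_{S\in\cB}\bigl(2c(S)-c([n])\bigr)\ge0$ for every admissible $\cB$.
\end{thrm}

For $\cD\subseteq2^V$ define
\[
b_c(\cD):=\sum_{X\in\cD}\bigl(c(V)-2c(X)\bigr),\qquad
\partial_c(\cD):=\sum_{i\in V}c_i\,\bigl|\{X\in\cD: X+i\notin\cD\}\bigr| .
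\]
These agree when $\cD$ is a down-set. For $Q\subseteq V$ and $\rho\ge0$ let
\[
h_c(\cL;Q,\rho):=\min_{\cD}\frac{b_c(\cD)+\rho\,|\{X\in\cD:Q\subseteq X\}|}{|\cD|},\qquad h_c(\cL):=h_c(\cL;\emptyset,0),
\]
where $\cD$ runs over the nonempty down-sets avoiding $\cL$, and $\min\emptyset=\infty$. For a single set $R$ we write $h_c(R)$ for $h_c(\{R\})$.

Suppose that $V$ is partitioned into $Z$ and $Z'$. A down-set $\cD$ has fibres $\cD_Y:=\{X\subseteq Z:X\cup Y\in\cD\}$ and $\cD^X:=\{Y\subseteq Z':X\cup Y\in\cD\}$, and $b_c(\cD)=\sum_Yb_c(\cD_Y)+\sum_Xb_c(\cD^X)$. Hence, if $b_c(\cD^X)\ge\kappa(X)|\cD^X|$ for all $X$, then
\begin{equation}\label{fibre}
b_c(\cD)\ge\sum_Y\Bigl(b_c(\cD_Y)+\sum_{X\in\cD_Y}\kappa(X)\Bigr).
\end{equation}
In particular $h_c$ does not change when the ground set is enlarged. We also need the edge-isoperimetric inequality for the cube (see~\cite{Bol}). It says that a down-set of density $\nu$, on a ground set with all weights at least $\Omega$, satisfies
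\begin{equation}\label{harper}
b_c(\cD)\ge\Omega\,|\cD|\log_2(1/\nu).
\end{equation}

\begin{lmm}\label{rules}
\leavevmode
\begin{enumerate}
\item[(a)] $h_c(\cL)$ is homogeneous in $c$ and nondecreasing in $c$ and in $\up\cL$. Also $h_{c+c'}(\cL\cup\cL')\ge h_c(\cL)+h_{c'}(\cL')$. In particular $h_c(\cL\cup\cL')\ge h_c(\cL)+h_c(\cL')$ if $U(\cL)\cap U(\cL')=\emptyset$.
\item[(b)] If $R$ is disjoint from $Q\cup U(\cL)$, then $h_c(\cL\cup\{Q\cup R\})\ge h_c(\cL;Q,h_c(R))$.
\item[(c)] $h_c(R)=\min_{\emptyset\ne R'\subseteq R}c(R')/(2^{|R'|}-1)$.
\item[(d)] $h_c(\{12\};\{1\},\rho)=\min\bigl(c_1,\ c_2+\rho/2,\ (c_1+c_2+\rho)/3\bigr)$.
\item[(e)] $h_c(\{123,124\})\ge\min\bigl(\eta,c_3,c_4,(9\eta+c_3+c_4)/13\bigr)$, where $\eta=h_c(12)$.
\item[(f)] $\partial_c(\cC)\ge h_c(\cL)|\cC|$ for every family $\cC$ avoiding $\cL$.
\end{enumerate}
\end{lmm}

\begin{proof}
Parts (a) and (d) follow from the definition, and (b) from \eqref{fibre} with $Z'=R$. For (c), let $R'$ be the set of coordinates on which $\cD$ depends, and regard $\cD$ as a subfamily of $2^{R'}$. Then $\partial_c(\cD)\ge c(R')$ and $|\cD|\le2^{|R'|}-1$, with equality for $2^{R'}\setminus\{R'\}$.

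For (e), the ratio is at least $\eta$ if $12\notin\cD$. Otherwise let $x,y,z$ be the sizes of the fibres of $\cD$ over $3$, $4$, $34$. Then $|\cD|=4+x+y+z$ and
\[
b_c(\cD)\ge\eta(x+y+z)+c_3(4-x+y-z)+c_4(4+x-y-z).
\]
The claim holds at the five vertices of the polytope $0\le z\le x,y\le3$, and so throughout it.

For (f), let $(\cC_0,\cC_1)$ be the fibres of $\cC$ in direction $i$. The families with fibres $(\cC_0\cup\cC_1,\cC_1)$ and $(\cC_0,\cC_0\cap\cC_1)$ avoid $\cL$. Their average size is $|\cC|$, and their average boundary is at most $\partial_c(\cC)$, since $\partial_c$ is submodular. They are closed under deleting $i$, and they keep any such closure property of $\cC$. Doing this for each $i$ reduces the claim to down-sets.
\end{proof}

In the next criterion, the largest down-sets correspond to the test families $2^{[n]-j}$, closed under unions with $\cA$, that were used by Morris~\cite{Morris}. Pulaj~\cite{PulajCut} showed that those alone do not suffice. The operations in the proof are related to the compressions in~\cite{BBE,Reimer}.

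\begin{thrm}\label{crit}
A family $\cA$ of nonempty sets is FC if and only if there is a weight vector $c\neq0$ with $c_j\le h_c(\cA(j))$ for all $j$.
\end{thrm}

\begin{proof}
Since $h_c$ vanishes on the empty family, we may assume that the ground set is $U(\cA)=[n]$. If $\cD\subseteq2^{[n]-j}$ is a down-set avoiding $\cA(j)$, then $\cB=2^{[n]}\setminus\{X+j:X\in\cD\}$ is admissible and $w(\cB)=b_c(\cD)-c_j|\cD|$. So the condition is necessary.

Now assume the condition, and let $\cB$ be admissible. Define
\[
\cB^{+j}:=\cB\cup\{S+j:S\in\cB\},\qquad \cB^{-j}:=\{S\in\cB:S+j\in\cB\},\qquad \cC_j:=\cB\setminus\cB^{-j}.
\]
Both $\cB^{+j}$ and $\cB^{-j}$ are admissible and closed under adding $j$, and they keep any such closure property of $\cB$. We have $\up\cB^{+j}=\up\cB$, and the union of a member of $\cB^{-j}$ with a member of $\cB$ lies in $\cB^{-j}$. Since $\cB$ is UC,
\begin{equation}\label{blocked}
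\text{if $S\in\cC_j$, then every member of $\cB$ contained in $S+j$ is contained in $S$.}
\end{equation}

\emph{Step 1.} Give a pair $(S,l)$ with $l\in S$ the weight $c_l$. Let $d(\cB)$ be the total weight of the pairs with $S\in\cB$ and $S-l\notin\up\cB$. Let $\tau_j$ be the total weight of the pairs with $S\in\cB^{-j}$ and $S-l\in\up\cB\setminus\up\cB^{-j}$. By \eqref{blocked}, for $S\in\cC_j$ the set $S+j$ contributes to $d(\cB^{+j})$ exactly what $S$ contributes to $d(\cB)$. Hence
\[
d(\cB^{+j})+d(\cB^{-j})=2d(\cB)+\tau_j,\qquad w(\cB^{+j})+w(\cB^{-j})=2w(\cB)+2c_j|\cC_j| .
\]
It suffices to prove that $\tau_j\ge2c_j|\cC_j|$ for all admissible $\cB$ and all $j$. Indeed, we can then replace $\cB$ by one of $\cB^{\pm j}$ for $j=1,\dots,n$ without increasing $w-d$. We end with an up-set, for which $w=d$. So $w(\cB)\ge d(\cB)\ge0$, and Theorem~\ref{poonen} applies.

\emph{Step 2.} Fix $j$. Let $\cV=\cV(\cB)$ be the up-set of all $Y$ such that $j\in T\subseteq Y+j$ for some $T\in\cB$. Membership in $\cV$ does not depend on coordinate $j$, and $\cB^{-j}=\cB\cap\cV$. Call $(S,l)$ \emph{marked in $\cB$} if $S\in\cB^{-j}$, $S-l\in\up\cB$, and
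\[
S-l\notin\cV\ \text{ if } l\ne j,\qquad S-l\notin\up\cB^{-j}\ \text{ if } l=j .
\]
Let $\Theta(\cB)$ be the weight of the marked pairs minus $2c_j|\cB\setminus\cV|$. Marked pairs are counted in $\tau_j$, so it suffices to show that $\Theta(\cB)\ge0$.

Suppose first that $\cB$ is closed under adding each $l\ne j$. If $X\in\cC_j$ and $X+l\notin\cC_j$ with $l\ne j$, then $(X+l,l)$ and $(X+l+j,l)$ are marked. The family $\cC_j\subseteq2^{[n]-j}$ avoids $\cA(j)$, so $\Theta(\cB)\ge2\partial_c(\cC_j)-2c_j|\cC_j|\ge0$ by Lemma~\ref{rules}(f). The general case reduces to this one once we show that
\begin{equation}\label{theta}
\Theta(\cB^{+i})+\Theta(\cB^{-i})\le2\Theta(\cB)\qquad(i\ne j).
\end{equation}

\emph{Step 3.} Clearly $\cV(\cB^{+i})=\cV$. Taking unions with a member of $\cB^{-i}$ shows that, within $\up\cB^{-i}$, the family $\cV(\cB^{-i})$ agrees with $\cV$, and $\up(\cB^{-i}\cap\cV)$ agrees with $\up(\cB\cap\cV)$. So a pair $(S,l)$ with $S\in\cB$ that is marked in $\cB^{+i}$ or $\cB^{-i}$ is marked in $\cB$. It remains to account for the new sets $S+i$ with $S\in\cC_i$. Let $\cN:=\{S\in\cC_i:S\notin\cV,\ S+i\in\cV\}$.

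Let $S\in\cC_i\setminus\cN$, and let $(S+i,l)$ be marked in $\cB^{+i}$. Then $S\in\cV$, so $l\ne i$, and $(S,l)$ is marked in $\cB$ by \eqref{blocked}. This pair is absent from $\cB^{-i}$, which pays for the new one.

Let $S\in\cN$. Then $j\notin S$. A member of $\cB$ witnessing $S+i\in\cV$ contains both $i$ and $j$, so $S':=S+i+j\in\cB$. By \eqref{blocked}, every member of $\cB^{-i}$ inside $S'$ contains $j$. Hence no pair $(S',l)$ is marked in $\cB^{-i}$. If $(S+i,l)$ is marked in $\cB^{+i}$, then $l\neq j$ and $(S',l)$ is marked in $\cB$, which pays for it. In addition, $(S',j)$ is marked in $\cB$ by \eqref{blocked}, and it is marked in neither of $\cB^{\pm i}$.

The map $S\mapsto S'$ is injective. So the marked weights of $\cB^{+i}$ and $\cB^{-i}$ sum to at most twice that of $\cB$, minus $2c_j|\cN|$. Since $|\cB^{+i}\setminus\cV|+|\cB^{-i}\setminus\cV|=2|\cB\setminus\cV|-|\cN|$, we obtain \eqref{theta}.
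\end{proof}

\begin{cor}\label{strict}
Every Non--FC family $\cA$ has a \emph{strict vector}, that is, a vector $c>0$ with $c_j>h_c(\cA(j))$ for all $j$.
\end{cor}

\begin{proof}
As $\cA$ has no $1$-set, each $h_c(\cA(j))$ is finite and continuous in $c$. Start from $0$ and iterate $c\mapsto(1+h_c(\cA(j)))_j$. The sequence is nondecreasing. If it were unbounded, a limit point of the normalized vectors would satisfy the condition of Theorem~\ref{crit}. So it converges, and its limit is strict.
\end{proof}

We bound strict vectors from below by comparison.

\begin{lmm}\label{compare}
Let $M>0$, let $c>0$ be a vector on a finite set $Y$, and let $\bar c:=\min(c,M)$. For $j\in Y$ let $F_j$ be a nondecreasing function with $F_j(\theta u)\ge\theta F_j(u)$ for $0<\theta\le1$, and suppose that $c_j>\min(M,F_j(\bar c))$. If $0\le u\le M$ and $u_j\le F_j(u)$ for all $j$, then $u<c$.
\end{lmm}

\begin{proof}
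Otherwise $\theta:=\min_jc_j/u_j\le1$ and $\theta u\le\bar c$. At a minimizing $j$ we get $c_j=\theta u_j\le\min(M,F_j(\theta u))<c_j$.
\end{proof}

\section{Small Non--FC Families and the Lower Bound}\label{small}

The following families appear in~\cite{Pulaj3}:
\[
\cK:=\{123,124\},\qquad\cI:=\cK\cup\{356\},\qquad\cG:=\cI\cup\{678\}.
\]
We call $1,2$ the \emph{hubs} and $3,4$ the \emph{tips} of $\cK$. Table~\ref{tab} lists weight vectors $v$ for these families $\cA$. An entry $j:(Q,\rho)$ means that $v_j\le h_v(\cA(j);Q,\rho)$. At every other element, $v_j\le h_v(\cA(j))$. Rows may be rescaled, and the symmetries of $\cA$ may be applied to them.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Row & Vector $v$ & Extra terms\\\hline\hline
$\cK_3$ & $(3,3,4,2)$ & $3:(\emptyset,2)$\\
$\cK_1$ & $(\frac{13}2,\frac{11}2,4,4)$ & $1:(\emptyset,2)$\\
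$\cK_{12}$ & $(3,3,2,2)$ & $1:(\{2\},2)$, \ $2:(\{1\},2)$\\
$\cK_{34}$ & $(3,3,3,3)$ & $3:(\{4\},2)$, \ $4:(\{3\},2)$\\
$\cK_{13}$ & $(4,\frac72,3,\frac52)$ & $1:(\{3\},2)$, \ $3:(\{1\},2)$\\
$\cK_{134}$ & $(\frac{21}8,\frac{19}8,2,2)$ & $1:(34,2)$, \ $3:(14,2)$, \ $4:(13,2)$\\
$\cK_*$ & $(4,4,3,3)$ & as in $\cK_{12}$ at $1,2$, and as in $\cK_{134}$ at $3,4$\\\hline
$\cI_a$ & $(3,3,4,2,\frac72,\frac52)$ & $5:(\emptyset,\frac43)$\\
$\cI_b$ & $(3,3,4,2,3,3)$ & $5:(\emptyset,\frac23)$ or $(\{3\},2)$ or $(\{6\},2)$; likewise at $6$\\
$\cI_c$ & $(\frac92,\frac92,6,3,\frac{15}4,\frac{13}4)$ & $3:(\{5\},2)$, \ $5:(\{3\},2)$\\
$\cI_d$ & $(\frac{25}4,\frac{23}4,6,4,3,3)$ & $1:(\{3\},2)$\\
$\cI_e$ & $(\frac{99}{16},\frac{93}{16},6,\frac92,3,3)$ & $1:(34,3)$, \ $4:(13,3)$\\\hline
$\cG_a$ & $(12,12,16,8,10,14,\frac{17}2,\frac{15}2)$ & $7:(\emptyset,\frac43)$ or $(\{6\},\frac{14}3)$\\
$\cG_b$ & $(12,12,16,8,10,14,8,8)$ & $7:(\{8\},\frac{14}3)$, \ $8:(\{7\},\frac{14}3)$\\\hline
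\end{tabular}
\caption{Weight vectors for $\cK$, $\cI$ and $\cG$.}\label{tab}
\end{table}

A \emph{path} is a sequence of $3$-sets in which consecutive sets share one element and other pairs are disjoint. The next lemma is a variant of the classification in~\cite{Pulaj3}.

\begin{lmm}\label{class}
A connected Non--FC family of $3$-sets is a copy of $\cK$, $\cI$ or $\cG$, or a path with at most four sets.
\end{lmm}

\begin{proof}
Three $3$-sets with a common element form an FC-family (Vaughan~\cite{Vaughan}; see also~\cite{Pulaj3}). So each element lies in at most two sets. The family therefore splits into \emph{units}: copies of $\cK$, and single sets that meet every other set in at most one element. Let $\Gamma$ be the multigraph on the units whose edges are the elements shared by two units.

Select some edges of $\Gamma$ and give these elements weight $1$. In a single set with one or two selected elements, give the others weight $\frac12$ or $\frac23$, respectively. In a copy of $\cK$ with one or two selected tips, use $(\frac34,\frac34,1,\frac12)$ or $(1,1,1,1)$. An element that receives two weights keeps the larger, and all remaining weights are $0$. The inequality of Theorem~\ref{crit} then holds at every unselected element.

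At a selected element the contributions of its two units to $h_c$ add. A single set with one, two or three selected elements contributes at least $\frac13$, $\frac59$ or $\frac23$. A copy of $\cK$ with one or two contributes at least $\frac12$ or $\frac23$. Hence $\Gamma$ has no cycle, no vertex of degree three, no copy of $\cK$ of degree two, and no path joining two copies of $\cK$. So the family is a path, or $\cK$ with a path attached at one tip.

The path $123,345,\dots$ with five sets is FC by the vector $(2,2,4,3,5,3,5,3,4,2,2)$. The family $\cG$ with a further set attached at $7$ is FC by row $\cG_a$, with weight $\frac{17}4$ on the two new elements.
\end{proof}

Place copies of $\cK$ on the three consecutive blocks of four elements of $[12]$. Let $\cS$ consist of the $10$-set $[12]\setminus\{3,4\}$, together with every nonempty $S\subseteq[12]$ that contains one of the two $3$-sets of the first block it meets.

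\begin{lmm}\label{twelve}
$\cS$ is Non--FC.
\end{lmm}

\begin{proof}
Suppose that $c_j\le h_c(\cS(j))$ for all $j$. Let $\alpha_i$ and $\beta_i$ be the total weights of the hubs and of the tips of block $i$. The $13$ subsets of block $i$ that avoid its $3$-sets form a down-set with ratio $b_c(\cD)/|\cD|$ equal to $o_i:=(3\alpha_i+\beta_i)/13$. The largest down-sets avoiding $\cK(3)$ and $\cK(1)$ have ratios $(c_1+c_2)/3$ and $(3c_2+c_3+c_4)/5$.

Let $j$ lie in block $i\in\{2,3\}$, and put $s=\sum_{l<i}o_l$. Each member of $\cS(j)$ contains a $3$-set of an earlier block, or a member of the link of $j$ in its own copy of $\cK$. Products of the above down-sets therefore give
\[
\beta_i\le\tfrac23\alpha_i+2s,\qquad\alpha_i\le\tfrac15(3\alpha_i+2\beta_i)+2s .
\]
So $\alpha_i\le21s$, $\beta_i\le16s$ and $o_i\le\frac{79}{13}s$. For $R=\{5,\dots,12\}$ we obtain $c(R)\le37\cdot\frac{105}{13}\,o_1$.

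In the first block $\beta_1\le\frac23\alpha_1$. Thus $o_1\le\frac{11}{39}\alpha_1$ and $c(R)\le\frac{42735}{507}\alpha_1$. On the other hand, the $1279$ subsets of $[12]-1$ that avoid $\{23,24,R+2\}$ avoid $\cS(1)$, and so
\[
1279c_1\le769c_2+255\beta_1+c(R).
\]
Adding the symmetric inequality gives $c(R)\ge255(\alpha_1-\beta_1)\ge85\alpha_1$. Since $\frac{42735}{507}<85$, we get $\alpha_1=0$, and then $c=0$.
\end{proof}

\begin{definition}
Let $NFC(k,n)$ be the largest size of a Non--FC family of $k$-sets in $[n]$, the empty family being Non--FC. Thus $FC(k,n)=NFC(k,n)+1$ for $n\ge2k-2$.
\end{definition}

The idea of arranging Non--FC blocks in a linear order goes back to the lower bounds of Morris~\cite{Morris}.

\begin{prop}\label{lower}
For all $k\ge3$ and $n\ge0$,
\[
NFC(k,n+4)\ge NFC(k,n)+\delta_k(n),\qquad NFC(k,n+12)\ge NFC(k,n)+\Delta_k(n).
\]
\end{prop}

\begin{proof}
Let $\cH'$ be a largest Non--FC family of $k$-sets on an $n$-set disjoint from $[12]$. Form $\cH$ by adding the $\Delta_k(n)$ $k$-sets whose trace on $[12]$ lies in $\cS$. Suppose that $c_j\le h_c(\cH(j))$ for all $j$. For $j\in[12]$ we have $h_c(\cH(j))\le h_c(\cS(j))$, so $c$ vanishes on $[12]$. For other $j$, down-sets whose members are disjoint from $[12]$ now show that $h_c(\cH(j))\le h_c(\cH'(j))$. So $c=0$, and $\cH$ is Non--FC. For the first inequality, use the Non--FC subfamily $\{123,124,1234\}$ of $\cS$ on $[4]$.
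\end{proof}

For example, $FC(4,9)\ge FC(4,5)+11=16$. This disproves the lexicographic conjecture of Pulaj and Wood~\cite{PW}, which predicts $FC(4,9)=14$.

\section{$k$-sets in Union-Closed Families}\label{ksets}

Let $P_k(n)$ be the coefficient of $x^k$ in $(1+x)^n\varphi(x)$, where
\[
\varphi(x):=\frac{2x^3+x^4}{(1+x)^4-1}+\frac{x^{10}}{(1+x)^{12}-1}
=\frac{x^2}2-\frac{x^3}2+\frac{x^4}4-\frac{x^6}8+\frac{x^7}8-\frac{x^8}{16}+\frac{x^9}{12}+\cdots .
\]
Then $P_k$ is a polynomial in $n$, and $P_k(n+12)-P_k(n)=\Delta_k(n)$.

From now on all implied constants are absolute, and $C_0$ is a sufficiently large absolute constant. Let $k\ge4$, $m\ge C_0k$ and $B_j:=\binom m{k-j}$, so that $B_{j+1}\le B_j/(C_0-1)$. The poles of $\varphi$ have modulus at least $2\sin(\pi/12)>\frac12$, so its $j$th coefficient is $O(2^j)$. Expanding $(1-(1+x)^{-s})\varphi(x)$ gives
\begin{align}
P_k(m)-P_k(m-s)&=\tfrac s2B_3-\tfrac{s(s+3)}4B_4+O(B_5)\qquad(1\le s\le9),\label{diff}\\
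P_k(m)-P_k(m-4)&=\delta_k(m-4)+\tfrac13B_{10}+O(B_{11}).\label{diff4}
\end{align}

Let $\cH$ be a Non--FC family of $k$-sets in an $m$-set $V$. Its \emph{excess} is $\xi(\cH):=|\cH|-P_k(m)$. We write $\cH-W$ for the family of members disjoint from $W$, on the ground set $V\setminus W$. Our aim is to delete elements without decreasing the excess.

Fix a strict vector $c$ for $\cH$, scaled so that $\min c=1$. Put $M:=10^8$, $\varepsilon:=2^{-100M}$, $\bar c:=\min(c,M)$ and $h:=h_{\bar c}$. Let $\mu_q$ be the product measure in which each element is present with probability $q$.

\subsection{Heavy sets}

\begin{definition}
A set $S\subseteq V$ is \emph{heavy} for $\cH$ if $\mu_{1/2}(\up\cH(S))\ge1-\varepsilon$.
\end{definition}

\begin{lmm}\label{KK}
Let $\cL$ be a family of $r$-sets in an $N$-set, where $N\ge4r$. Let $\frac13\le q\le\frac12$, and let $a\ge0$ be an integer. If $\mu_q(\up\cL)<q^a/2$, then $|\cL|\le\binom N{r-a}$.
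\end{lmm}

\begin{proof}
If $a>r$, then $\cL$ is empty. Otherwise suppose that $|\cL|\ge\binom{N-a}{r-a}$. By the Kruskal--Katona theorem (see~\cite{Bol}), $\up\cL$ has at least $\binom{N-a}{s-a}$ sets of each size $s\ge r$. So $\mu_q(\up\cL)\ge q^a\Pr[\mathrm{Bin}(N-a,q)\ge r-a]\ge q^a/2$.
\end{proof}

The next lemma follows the argument of Dinur and Friedgut~\cite{DF}. We use Friedgut's junta theorem~\cite{Friedgut}, combined with Russo's formula, in this form. For each $\eta>0$ there is a $J_0$ such that, if $\cU$ is an up-set, $\frac13\le q\le\frac12$ and $\frac d{dq}\mu_q(\cU)\le6$, then $\cU$ differs in $\mu_q$-measure at most $\eta$ from a family that depends on at most $J_0$ coordinates.

\begin{lmm}\label{junta}
Let $t\le10$ and $|S|\le t+1$. There are $O(1)$ heavy supersets of $S$, each of size at most $t$, such that all but $O(B_{t+1})$ of the members of $\cH$ containing $S$ contain one of them.
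\end{lmm}

\begin{proof}
We use downward induction on $|S|$. The claim is trivial if $|S|=t+1$, if $|S|>k$, or if $S$ is heavy. Otherwise $\cU:=\up\cH(S)$ has $\mu_q(\cU)<1-\varepsilon$ for all $q\le\frac12$. Choose $q\in[\frac13,\frac12]$ with $\frac d{dq}\mu_q(\cU)\le6$. The junta theorem with $\eta=3^{-13}\varepsilon$ gives a set $J$ of $O(1)$ coordinates.

The complement of the junta has measure at least $\varepsilon/2$. So some assignment of the coordinates in $J$ leaves $\cU$ with measure at most $2\eta/\varepsilon<3^{-12}$. By monotonicity, so does the empty assignment. By Lemma~\ref{KK} with $a=t+1-|S|$, at most $B_{t+1}$ members of $\cH$ contain $S$ and miss $J$. Now apply the induction hypothesis to $S+x$ for each $x\in J$.
\end{proof}

As long as weights stay below $M$, heavy sets act on $c$ as if they were members of $\cH$.

\begin{lmm}\label{transfer}
Let $j\notin Z$ and $|Z|\le30$. Let $\cL\subseteq2^Z$ be such that $S+j$ is heavy for all $S\in\cL$. Then $c_j>\min(M,h(\cL))$. If moreover $Q\subseteq Z$, and $\cR\subseteq\cH(Q+j)$ consists of nonempty sets disjoint from $Z$, then $c_j>\min\bigl(M,h(\cL;Q,h_c(\cR))\bigr)$.
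\end{lmm}

\begin{proof}
The first claim is the second with $\cR$ empty. Let $\cD$ be a down-set avoiding $\cH(j)$. Lower the weights on $Z$ to $\bar c$, and apply \eqref{fibre}. If $X\in\up\cL$, then $\cD^X$ has density at most $2^{30}\varepsilon$, so by \eqref{harper} we may take $\kappa(X)=100M-30$. For other $X\supseteq Q$ the fibre $\cD^X$ avoids $\cR$, and we take $\kappa(X)=h_c(\cR)$. Otherwise we take $\kappa(X)=0$.

The down-set $\cD_Y\setminus\up\cL$ contributes at least $h(\cL;Q,h_c(\cR))$ times its size to \eqref{fibre}. Each other member of $\cD_Y$ contributes at least $100M-30-30M\ge M$. Since $c_j>h_c(\cH(j))$, the lemma follows.
\end{proof}

When we \emph{apply a row} of Table~\ref{tab}, we use Lemma~\ref{compare} with $u$ a multiple of that row. The function $F_j(u)$ is $h_u(\cA(j);Q,\rho)$, where $\rho$ is a fixed number. Its hypothesis comes from Lemma~\ref{transfer} and Lemma~\ref{rules}(b).

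For instance, suppose that $123$ and $124$ are heavy and that $c<160$ on $[4]$. Let $Q\subset[4]$ be nonempty and contain neither $3$-set. Let $\rho=h(R)$, where $Q\cup R$ is heavy, $R\cap[4]=\emptyset$ and $1\le|R|\le9$. Alternatively, let $\rho=h_c(\cR)$, where $\cR\subseteq\cH(Q)$ consists of sets disjoint from $[4]$. If $v$ is the vector in row $\cK_Q$, up to symmetry, then
\begin{equation}\label{rowK}
c>\tfrac\rho2\,v\quad\text{on }[4].
\end{equation}
The condition $u\le M$ causes no difficulty: the same argument with $\min(\rho,160)$ shows that $\rho<160$.

\subsection{Leading blocks}

\begin{definition}
A $4$-set $K\subseteq V$, labelled $1234$, is a \emph{leading block} of $\cH$ if $c<160\min c$ on $K$, and a set of size at most $4$ that meets $K$ is heavy exactly when it contains $123$ or $124$.
\end{definition}

By Lemma~\ref{junta} and \eqref{diff4}, a leading block satisfies
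\begin{equation}\label{cheap}
\xi(\cH-K)\ge\xi(\cH)-O(B_5).
\end{equation}

\begin{prop}\label{onestep}
Either $\cH$ has a leading block, or there is a set $W$ with $1\le|W|\le9$ and $\xi(\cH-W)\ge\xi(\cH)+B_4/4$.
\end{prop}

\begin{proof}
Assume that there is no such $W$.

\emph{Step 1: light components.} Consider the components of the family of heavy $3$-sets, counting an isolated element as a path with no sets. Call a component \emph{light} if it has an element of weight at most $10$. There is at least one.

If $\{x,y,z\}$ is heavy, compare $c$ with the vector equal to $\bar c_z/2$ on $x$ and $y$, keeping the weight $\bar c_z$ at $z$ fixed. This gives
\begin{equation}\label{harnack}
c_x,c_y>\bar c_z/2 .
\end{equation}
So a connected family of at most five heavy $3$-sets through an element of weight at most $10$ has all weights below $320$. It is Non--FC, since otherwise we could compare $c$ with the vector of Theorem~\ref{crit}, scaled to have maximum $M$. Hence every light component is one of the families of Lemma~\ref{class}, and its weights are below $160$. No heavy set of size $1$ or $2$ meets it, because the elements of such a set have weight above $M$ by Lemmas~\ref{transfer} and~\ref{compare}.

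\emph{Step 2: counting.} Let $W$ be a set of elements of a light component, and let $\mathcal T$ be the family of heavy $3$-sets meeting $W$. An \emph{exit} of $W$ is a heavy $4$-set that meets $W$ and contains no member of $\mathcal T$. A \emph{gap} of $W$ is a $4$-set that contains a member of $\mathcal T$ and is not heavy.

By Lemma~\ref{junta} with $t=4$, a gap lies in only $O(B_5)$ members of $\cH$. By the same lemma, the number of members meeting $W$ is at most
\[
N_W+(e-e')B_4+O(B_5).
\]
Here $N_W$ counts the $k$-sets containing a member of $\mathcal T$, the number $e=O(1)$ is at most the number of exits, and $e'\le e+1$ is any number of gaps that $W$ has. We compare this with \eqref{diff}.
\begin{itemize}
\item If $W$ is a path with $t$ sets, then $|W|=2t+1$ and $N_W\le tB_3$. So no light component is a path.
\item If $W$ is a component $\cK$, then $N_W=2B_3-7B_4+O(B_5)$. So $W$ has at least as many exits as gaps.
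\item If $W=56$ in a component $\cI$, or $W=78$ in a component $\cG$, then $N_W=B_3-3B_4+O(B_5)$. So $W$ has more exits than gaps.
\end{itemize}
It now suffices to find a light component $\cK$ with no exit.

\emph{Step 3: levels.} Define the \emph{level} of a light component $\cK$, $\cI$ or $\cG$ to be
\[
\tfrac13(c_1+c_2),\qquad\tfrac13(c_5+c_6),\qquad\tfrac47\min(c_1,\dots,c_8),
\]
respectively. Let $\sigma$ be the least level. By \eqref{harnack}, the level equals $h(12)$ for $\cK$ and $h(56)$ for $\cI$. In $\cI$, row $\cK_3$ gives $c>\sigma(\frac32,\frac32,2,1)$ on $[4]$. It follows that all weights in light components are at least $\sigma$, so $\sigma\le1$. It also follows that each $3$-set $T$ of a light component has $h(T)\ge4\sigma/7$. Call these $3$-sets \emph{weak}. Among any three weak sets, two are disjoint.

Call a $3$-set \emph{strong} if all its weights are at least $g_0:=7\sigma/4$. A strong set has $h(T)\ge3\sigma/4$. Two distinct strong sets have $h(\{T,T'\})\ge\sigma$. To see this, split the weights so that each set receives at least $(g_0/2,g_0/2,g_0)$, and use Lemma~\ref{rules}(a) and (c).

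\emph{Step 4: loose sets.} Call a heavy $4$-set $E$ \emph{loose} if it contains no heavy $3$-set, and let $g$ be the least value of $\bar c$ on $E$. Subsets of $E$ of sizes $1,2,3$ have $h$ at least $g$, $2g/3$, $3g/7$. We first note that
\begin{equation}\label{Iloose}
\text{if $|E\cap356|=2$ for a light component $\cI$, then $c_5,c_6>g$.}
\end{equation}
If $56\subset E$, apply row $\cI_b$. Otherwise we may assume that $35\subset E$ and $2\notin E$. Apply $\cI_c$ if $1\notin E$, apply $\cI_d$ if $1\in E$ and $4\notin E$, and apply $\cI_e$ if $E=1345$.

We claim that $g\ge g_0$. Suppose not, and let $x\in E$ have weight $g$. Then $x$ lies in a light component $\cK$ or $\cI$. If $x\in[4]$, then \eqref{rowK} with $Q=E\cap[4]$ gives $c_x>g$, unless $Q=\{x\}$ and $x$ is a tip. If $x\in56$, then $E\cap356=\{x\}$ by \eqref{Iloose}. In both cases some heavy $3$-set $T$ has $T\cap E=\{x\}$ and $h(T-x)\ge\sigma$. So $g>\sigma+3g/7$, contradicting $g<g_0$.

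Consequently, if $E$ is an exit of $W$ and $x\in E\cap W$, then $E-x$ is weak or strong. Indeed, either $E$ is loose or $E-x$ is heavy.

\emph{Step 5: a component of level $\sigma$.} We consider the three possible types.

\begin{itemize}
\item Suppose that it is $\cG$, and put $t=\sigma/4$, so that its least weight is $7t$. The set $78$ has an exit $E$, say with $7\in E$. If $6,8\notin E$, then $h(E-7)\ge16t/7$, and we apply $\cG_a$. Otherwise $E-7$ is strong, so $h(E\setminus678)\ge14t/3$, and we apply $\cG_a$ or $\cG_b$. In each case all eight weights exceed $7t$, a contradiction.

\item Suppose that it is $\cI$, and put $t=\sigma/2$, so that $c_5+c_6=6t$. If $1356$ were heavy, row $\cI_d$ with $h(56)=2t$ would give $c_5,c_6>3t$. So $1356$ and $2356$ are gaps, and $56$ has at least three exits. By \eqref{Iloose} and Step 4, an exit other than $1235$ and $1236$ meets $356$ in one element. Recall that $h(12)\ge2t$, and that weak and strong sets have $h\ge8t/7$. If both $5$ and $6$ lie in exits, row $\cI_b$ gives $c_5+c_6>6t$.

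So we may assume that there are three exits of the form $T+5$. If some $T\ne123$ is strong, then $h(T)\ge3t/2$. Otherwise the three sets $T$ are weak, and two of them are disjoint. At $t$ times the vector in row $\cI_a$, each of these two adds at least $2t/3$ to the bound for the element $5$; for $T=123$ this follows from Lemma~\ref{rules}(d). In both cases the required extra term $4t/3$ is available, and again $c_5+c_6>6t$, a contradiction.

\item So it is $\cK$, with $c_1+c_2=3\sigma$. Suppose that it has an exit $E$, and let $Q=E\cap[4]$. If $|Q|\ge2$, then $E$ is loose, and $\rho=h(E\setminus Q)$ is at least $7\sigma/6$ for $|Q|=2$ and at least $7\sigma/4$ for $|Q|=3$. If $Q$ is a single hub, then $\rho\ge4\sigma/7$. In these cases \eqref{rowK} gives $c_1+c_2>3\sigma$. So every exit meets $[4]$ in a single tip.

Adding multiples of row $\cK_3$ and its mirror image shows that extra terms $(\emptyset,\rho_3)$ and $(\emptyset,\rho_4)$ at the two tips force $c_1+c_2>3(\rho_3+\rho_4)$. Hence
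\begin{equation}\label{tips}
\rho_3+\rho_4<\sigma .
\end{equation}
By Step 3, all exits therefore use the same tip, say $3$, and among the sets $E-3$ at most one is strong and at most two are weak. So there are at most three exits, and hence at most three gaps. Thus $123x$ or $124x$ is heavy for all $x\notin[4]$ but at most one. Each such $x$ has the extra term $(\emptyset,4\sigma/7)$.

Consider another light component. In $\cK$, an extra term $(\emptyset,1)$ at a hub or a tip supports half of row $\cK_1$ or $\cK_3$. In $\cI$, extend these vectors by giving $5$ and $6$ half the weight of $3$, and use $\frac34$ of row $\cI_a$ for an extra term at $5$ or $6$. In $\cG$, use $\frac34$ of row $\cG_a$ for an extra term at $7$ or $8$. These vectors may be added, by Lemma~\ref{rules}(a). In each component, their sum is at least $5$ everywhere even if one vector is omitted. So all weights outside $[4]$ exceed $20\sigma/7>7\sigma/3$. Then $h(E-3)\ge\sigma$, which contradicts \eqref{tips}.\qedhere
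\end{itemize}
\end{proof}

\subsection{Chains of blocks}

A \emph{chain} is a sequence $K_1,K_2,\dots$ in which $K_i$ is a leading block of $\cH_i:=\cH-(K_1\cup\dots\cup K_{i-1})$. We assume that each $\cH_i$ has at least $C_0k$ elements in its ground set, and we use the restriction of $c$ as its strict vector. A set that is heavy for $\cH_i$ is heavy for all earlier families. Let $o_i$ be the value of $h_c$ on the two $3$-sets of $K_i$.

\begin{definition}
The \emph{core} of $K_i$ is the $10$-set formed by its hubs and $K_{i+1}\cup K_{i+2}$. We call $K_i$ \emph{special} if its core exists and is heavy for $\cH_i$. A member of $\cH_i$ is \emph{stray at $K_i$} if it meets $K_i$, contains neither of its $3$-sets, and, when $K_i$ is special, does not contain its core.
\end{definition}

Put $p:=(\frac{21}2,\frac{21}2,8,8)$ and
\[
z:=(507,507,338,338;\ 286p;\ 2024p).
\]

\begin{lmm}\label{growth}
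The following hold whenever the blocks involved exist.
\begin{enumerate}
\item[(a)] Every element outside $K_1\cup\dots\cup K_i$ has weight above $o_i$.
\item[(b)] $c>o_ip$ on $K_{i+1}$ and $c>\frac{92}{13}o_ip$ on $K_{i+2}$. Hence $o_{i+1}\ge\frac{79}{13}o_i$ and $o_{i+2}\ge43o_i$.
\item[(c)] If $K_{i+1}$ is special, then $c>o_iz$ on $K_{i+1}\cup K_{i+2}\cup K_{i+3}$, and $o_{i+3}\ge12000\,o_i$.
\end{enumerate}
\end{lmm}

\begin{proof}
We work in $\cH_i$, scaled to have least weight $1$. Then $o_i<160$, so all the vectors below are less than $M$. Each later element forms heavy sets with both $3$-sets of a block. So Lemma~\ref{transfer} gives (a), and the contributions of different blocks add by Lemma~\ref{rules}(a).

We have $p_j=h_p(\cK(j))+1$ for all $j$, and $h_p(\cK)\ge\frac{79}{13}$ by Lemma~\ref{rules}(e). Two comparisons give (b).

For (c), evaluate $h$ at $z$. The first of the three blocks contributes $286$ to each later element, and the second contributes $\frac{79}{13}\cdot286=2024-286$. This supports the last eight entries. The first two tips have $h_z(12)=338$. The set $R$ of the last eight elements has $h_z(R)=85470/255>335$. So the bound at each of the first two hubs, including the contribution of $K_i$, is at least
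\[
\tfrac15(3\cdot507+2\cdot338+335)+1>507 .
\]
Lemma~\ref{compare} applies. Finally $\frac{79}{13}\cdot2024>12000$.
\end{proof}

Combining \eqref{rowK} for $K_i$ with Lemma~\ref{rules}(e), we get
\begin{equation}\label{rho}
\rho\le\tfrac{13}8\,o_i\ \text{ always},\qquad\rho\le\tfrac{13}{12}\,o_i\ \text{ unless $Q=12$ or $|Q|=3$}.
\end{equation}

\begin{lmm}\label{ten}
If $K_4$ exists, then $O(B_{11})$ members are stray at $K_1$. If $K_5$ exists and $K_1$ is special, then $K_2$ and $K_3$ are not special.
\end{lmm}

\begin{proof}
Measure weights in units of $o_1$. By Lemma~\ref{growth}, the weights on $K_2\cup K_3$ are at least
\[
8,\ 8,\ 10.5,\ 10.5,\ 56.6,\ 56.6,\ 74.3,\ 74.3,
\]
and all later weights are at least $6\cdot43=258$. So, for a nonempty set $R'$ disjoint from $K_1$, the ratio $\bar c(R')/(2^{|R'|}-1)$ exceeds $\frac{13}{12}$ when $|R'|\le9$. It exceeds $\frac{13}8$ when $|R'|\le8$ and $R'\ne K_2\cup K_3$. The closest cases are $224.5/127$, $298.8/255$ and $556.8/511$.

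Let $S$ be a heavy set of size at most $10$ that meets $K_1$ and contains neither of its $3$-sets. Then $S\not\subseteq K_1$. By Lemma~\ref{rules}(c) and \eqref{rho}, with $Q=S\cap K_1$ and $\rho=h(S\setminus K_1)$, the set $S$ must be the core. The first claim now follows from Lemma~\ref{junta} with $t=10$.

If $K_2$ or $K_3$ is special, then the weights on $K_3$ exceed $2000$ by Lemma~\ref{growth}. So $h(K_2\cup K_3)>\frac{13}8$, and $K_1$ is not special by \eqref{rho}.
\end{proof}

When every third block is special, the weights grow by a factor greater than $2^{12}$ over each twelve elements. This rules out stray sets of every size.

\begin{lmm}\label{deep}
Let $l\ge4$, and suppose that $K_1,K_4,\dots,K_{3l+1}$ are special. Then $O(B_{l+1})$ members are stray at $K_1$, $K_2$ or $K_3$.
\end{lmm}

\begin{proof}
Fix $i\le3$ and $Q\subset K_i$, and measure weights in units of $o_i$. Let $\cR$ consist of the sets $A\setminus K_i$, where $A$ is stray at $K_i$ and $A\cap K_i=Q$. If $i=1$ and $Q=12$, also fix $y\in K_2\cup K_3$, keep only the sets that miss $y$, and delete $y$ from the ground set. There are $O(1)$ choices, and they cover all stray members.

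Let $\rho=h_c(\cR)$. By \eqref{rho}, $\rho\le\frac{13}8$. If $i=1$ and $Q\ne12$, then $\rho\le\frac{13}{12}$. For $|Q|\le2$ this is \eqref{rho}. For $|Q|=3$, the core is heavy, so row $\cK_*$ gives $\min(\rho,h(K_2\cup K_3))\le\frac{13}{12}$, while $h(K_2\cup K_3)>\frac{13}{12}$.

Let $Z=K_{i+1}\cup\dots\cup K_{3l+3}$, without $y$ if it was deleted, and let $\lambda=6^{3-i}\le o_3$. Define $u\le c$ on $Z$ as follows. Within $K_2\cup K_3$ use the bounds of Lemma~\ref{growth}(b). On $K_{3s+1}\cup K_{3s+2}\cup K_{3s+3}$, for $1\le s\le l$, use $\lambda\,4096^{s-1}z$.

Any $t\ge1$ entries of $z$ have sum at least $21\cdot2^t$. By considering the last group of twelve that $R'$ meets, we see that every $R'\subseteq Z$ not contained in $K_2\cup K_3$ has
\[
u(R')/2^{|R'|}\ge21\,(6/16)^{3-i}>\tfrac{13}8 .
\]
Together with the ratios in the proof of Lemma~\ref{ten}, this shows that $h_u(Z)>\rho$.

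By Lemma~\ref{growth}, all weights after $K_{3l+3}$ are at least $\Omega:=\lambda\,12000^l$. Since $u(Z)+\rho\le23\lambda\,4096^l$ and $l\ge4$, we have $\Omega\ge2(u(Z)+\rho)$.

Let $\cD$ be a down-set avoiding $\cR$ with $b_c(\cD)=\rho|\cD|$ and $\cD\neq\emptyset$. For $X\subseteq Z$ let $\nu_X$ be the density of $\cD^X$. By \eqref{harper} and the inequality $\nu\log_2(1/\nu)\ge\min(\nu,1-\nu)$,
\[
\sum_X\bigl(u(Z)-2u(X)-\rho\bigr)\nu_X+\Omega\sum_X\min(\nu_X,1-\nu_X)\le0 .
\]
Round each $\nu_X$ in the first sum to $0$ or $1$. For the down-set $\cD_0:=\{X:\nu_X>\frac12\}$ we obtain
\[
b_u(\cD_0)-\rho|\cD_0|+\frac\Omega2\sum_X\min(\nu_X,1-\nu_X)\le0 .
\]
As $\cD$ is nonempty, so is $\cD_0$. As $h_u(Z)>\rho$, we must have $\cD_0=2^Z$. Therefore
\[
\mu_{1/2}(\up\cR)\le2^{-|Z|}\sum_X(1-\nu_X)\le2\rho/\Omega<2^{-l-1},
\]
and Lemma~\ref{KK} gives $|\cR|\le B_{l+1}$.
\end{proof}

\subsection{The recurrence}

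\begin{thrm}\label{main}
There is an absolute constant $C$ such that, for all $k\ge3$ and $n\ge Ck$,
\[
FC(k,n+12)=FC(k,n)+\Delta_k(n)\qquad\text{and}\qquad|FC(k,n)-P_k(n)|\le2^{O(k)} .
\]
If $k\le9$, then also $FC(k,n+4)=FC(k,n)+\delta_k(n)$.
\end{thrm}

\begin{proof}
For $k=3$ this is the theorem of Pulaj~\cite{Pulaj3}. Let $k\ge4$ and $\gamma(n):=NFC(k,n)-P_k(n)$. By Proposition~\ref{lower},
\begin{equation}\label{mono}
\gamma(n+12)-\gamma(n)\ \text{ is a nonnegative integer for all } n\ge0 .
\end{equation}

Let $n\ge2C_0k$, and let $\cH$ be a largest Non--FC family of $k$-sets in $[n]$. Build a chain, stopping when it has $3k+6$ blocks or when the remaining family has no leading block. All ground sets that occur have at least $n/2$ elements. Let $d\le k+1$ be the largest integer such that $K_{3d+3}$ exists and $K_1,K_4,\dots,K_{3d-2}$ are special. If there is none, let $d=0$.

Let $1\le a\le d$. By Lemma~\ref{ten}, $K_{3a-1}$ and $K_{3a}$ are not special. So a member of $\cH_{3a-2}$ that meets $K_{3a-2}\cup K_{3a-1}\cup K_{3a}$ either has its trace in the corresponding copy of $\cS$, or is stray at one of these blocks. If $s_a$ members are stray there, then Lemmas~\ref{ten} and~\ref{deep} give
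\[
\xi(\cH_{3a-2})\le\xi(\cH_{3a+1})+s_a,\qquad s_a=O\left(\binom{n-12(a-1)}{k-\max(11,\,d-a+1)}\right).
\]
There are two cases.
\begin{enumerate}
\item Suppose that $d=k+1$. Then $s_1=0$, so $\gamma(n)\le\gamma(n-12)$, and equality holds by \eqref{mono}.

\item Suppose that $d\le k$. Put $m=n-12d$ and $B_j=\binom m{k-j}$. The bounds for $s_a$ are $O(B_{11})$ when $d-a\le10$, and they decrease geometrically as $d-a$ grows further. So $\xi(\cH)\le\xi(\cH_{3d+1})+O(B_{11})$.

If $K_{3d+6}$ exists, then $K_{3d+1}$ is not special. By Lemma~\ref{ten} and \eqref{diff4}, deleting it raises the excess by at least $B_{10}/3-O(B_{11})$. Otherwise the chain has at most five blocks after $K_{3d}$. Delete them, and then delete the set $W$ of Proposition~\ref{onestep}. By \eqref{cheap}, this raises the excess by at least $B_4/4-O(B_5)$. Since $C_0$ is large, in both situations
\begin{equation}\label{gain}
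\gamma(n)\le\gamma(n')-B_{10}/5\quad\text{for some } n'<n .
\end{equation}
\end{enumerate}
In either case $\gamma(n)\le\gamma(n')$ for some $n'<n$. For $n<2C_0k$ we trivially have $|\gamma(n)|\le2^{O(k)}$. Together with \eqref{mono}, this gives $|\gamma(n)|\le2^{O(k)}$ for all $n$.

Let $k\ge11$ and $n\ge Ck$. Then $B_{10}\ge(C/2)^{k-10}\ge(C/2)^{k/11}$, so \eqref{gain} is impossible once $C$ is large. Hence the first case holds, and $\gamma(n)=\gamma(n-12)$.

Let $k\le10$. Since $\gamma$ is bounded, \eqref{mono} shows that $\gamma(n+12)=\gamma(n)$ for all large $n$. We enlarge $C$ to cover these finitely many $k$. Finally, for $k\le9$ three applications of the first inequality of Proposition~\ref{lower} add up to the second, so each of them is an equality.
\end{proof}

\begin{cor}
Uniformly for $k\ge3$ and $n\ge2k$,
\[
FC(k,n)=\Bigl(\frac12+O\Bigl(\frac kn\Bigr)\Bigr)\binom n{k-2}.
\]
\end{cor}

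\begin{proof}
If $n/k$ exceeds a large constant, then $P_k(n)-\frac12\binom n{k-2}$ and $2^{O(k)}$ are both $O(\binom n{k-3})$. Otherwise $FC(k,n)\le\binom nk=O(\binom n{k-2})$.
\end{proof}

\begin{cor}
There are constants $a_0,a_1,a_2,a_3$ such that $FC(4,n)=n(n-3)/4+a_{n\bmod4}$ for all large $n$. They satisfy $a_0\ge2$, $a_1\ge\frac52$, $a_2\ge\frac52$ and $a_3\ge3$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} with $P_4(n)=(n^2-3n+1)/4$. The inequalities follow from Proposition~\ref{lower} and the known values for $5\le n\le8$.
\end{proof}

We do not know whether these four inequalities are equalities.

\appendix
\section{Appendix}

Every inequality asserted for Table~\ref{tab}, and for the vectors $p$ and $z$, follows by substitution into one of three rules.

\emph{Hubs.} Consider the hub $1$, whose link is $\{23,24\}$, and write $(a,b,d)=(v_2,v_3,v_4)$. The five down-sets that avoid the link and contain $\{2\}$ have ratios
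\[
b+d,\qquad\frac{a+b}3+d,\qquad\frac{a+d}3+b,\qquad\frac{a+b+d}2,\qquad\frac{3a+b+d}5 .
\]
The down-set $2^{\{3,4\}}$ has ratio $a$, and all others have ratio at least $a+h_v(34)$. An extra term $(\emptyset,\rho)$ adds $\rho$ to every ratio. For $Q=\{2\}$, $\{3\}$ and $34$, the term $(Q,\rho)$ adds $\rho/5$, $2\rho/5$ and $\rho/5$ to the last displayed ratio. It adds $0$, $\rho/2$ and $\rho/4$ to the ratio of $2^{\{3,4\}}$. In every case that we use, the last displayed ratio is then the smallest. For example, in row $\cK_{13}$ it is $(\frac{21}2+3+\frac52+4)/5=4=v_1$.

\emph{A tip for which $Q$ contains the other tip $y$.} Let $\eta=h_v(12)$. Let $d_0\ge d_1$ be the numbers of members of $\cD$ without and with $y$, so that $d_0\le3$. Then
\[
b_v(\cD)\ge\eta(d_0+d_1)+v_y(d_0-d_1).
\]
In row $\cK_{34}$ the extra term adds $2d_1$, for a total of at least $5d_0+d_1\ge3|\cD|$. In rows $\cK_{134}$, $\cK_*$ and $\cI_e$ we have $Q=\{1,y\}$ and $v_y\ge\rho$, and the entry of the tip is $\eta+\rho/6\le v_1$. If $d_0>d_1$ or $Q\in\cD$, the total is at least $\eta|\cD|+\rho\ge(\eta+\rho/6)|\cD|$. Otherwise no member of $\cD$ contains $1$, and the ratio is at least $v_1$.

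\emph{All other cases.} The link consists of one pair or two disjoint pairs, and $Q$ is empty or is a single element of one pair. The contributions of the pairs add, as in Lemma~\ref{rules}(a), and each is given by Lemma~\ref{rules}(d). For example, in row $\cG_a$ the element $6$ receives $(16+10)/3+(\frac{17}2+\frac{15}2)/3=14$.

\end{document}
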